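# A Pair-Potential Liquid with the Full Thermodynamics of a Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-dimensional classical fluid whose free energy agrees, together with any prescribed number of derivatives, with that of a Schwarzschild black hole in a spherical cavity. The fluid consists of identical point particles on the cavity wall. They interact through one isotropic pair potential that depends on neither temperature nor area. On any compact set of heavy black hole states the error can be made exponentially small in the entropy. A microcanonical version covers the light black holes as well. We prove that no classical fluid can improve on this accuracy, apart from the constant in the exponent, and we find the sharp bound on the number of particles. The thermodynamics turns out not to fix the pair correlation function.

## 1. Introduction.

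The Euclidean path integral of Gibbons and Hawking [1] assigns a partition function to a black hole without saying which states are counted. York [2] made the assignment consistent by enclosing the hole in a spherical cavity. The result resembles the thermodynamics of a two-dimensional substance on the cavity wall, with an area and a surface pressure. Its equations of state and response functions have recently been worked out systematically [3].

Hochberg and Pérez-Mercader [4] asked whether this substance could be a classical liquid. They inserted the energy and the isothermal compressibility $\kappa_T$ of the black hole into two integral relations of liquid theory, and solved for a pair potential $\phi$ and a pair correlation function $g$. They left open the problem of a model that reproduces all the state functions. Their solution, moreover, cannot come from a Gibbs ensemble. Its $\phi$ depends on temperature and its $g$ takes negative values. The compressibility relation they use makes $\kappa_T$ proportional to a variance, whereas the heavy black hole has $\kappa_T<0$.

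Several particle models have appeared since. A Bose gas describes the one-parameter family of Schwarzschild states without a cavity [5]. A mean-field gas matches the thermodynamics of a charged anti-de Sitter black hole at high temperature, but its particle mass depends on temperature [6]. Lennard-Jones potentials have been fitted to anti-de Sitter equations of state by mean-field or virial approximations [7–9]. To our knowledge, no fixed pair Hamiltonian has been shown to reproduce York's free energy as a function of both temperature and area.

We construct such a Hamiltonian here. The potential binds the particles into small rhombi. The long diagonal of a rhombus lying on a sphere measures the curvature, so each molecule detects the size of the cavity although the potential makes no reference to it. Fine structure in the potential along that diagonal then gives the molecule any desired density of states, separately for each cavity radius.

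Section 2 collects the black hole formulas. In Section 3 we build the fluid, match it to the black hole, find its pair correlation function and show that the accuracy is optimal. Section 4 discusses what the analogy does and does not imply.

Work in a similar spirit includes the design of isotropic potentials that assemble chosen structures [10] or force a phase transition [11]. It also includes universal spin models [12] and the realization of prescribed convex functions as pressures of lattice systems [13]. The density of states of the cavity has been studied by inverse Laplace transformation in [14]. We set $c=\hbar=k_B=1$ and measure lengths in a unit comparable to the cavity radius. Newton's constant $G$ is then a small number, and $1/G$ is of the order of the entropy.

## 2. The cavity black hole in brief.

Let a hole of mass $M$ sit in a cavity of radius $r$ and area $A=4\pi r^2$, and put $x=(1-2GM/r)^{1/2}$. The inverse wall temperature, the energy and the entropy are [2]

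$$
\beta=4\pi r\,x(1-x^2),\qquad E=\frac rG(1-x),\qquad S=\frac{\pi r^2}{G}(1-x^2)^2 . \tag{1}
$$

Eliminating $x$ gives the fundamental relation

$$
S(E,r)=4\pi G\left(E-\frac{GE^2}{2r}\right)^2 . \tag{2}
$$

The Euclidean action $I=\beta E-S$ is

$$
I=\frac{\beta r-h}{G},\qquad h=\pi r^2(1-x^2)(1+3x^2). \tag{3}
$$

The surface pressure, the heat capacity and the compressibility follow by differentiation:

$$
\sigma=\frac{(1-x)^2}{16\pi Grx},\qquad C_A=\frac{4x^2S}{1-3x^2},\qquad \kappa_T=-\frac{16\pi Gr(1-3x^2)}{(1-x)^2(1+2x)} . \tag{4}
$$

The heavy branch, which is the one treated in [4], has $x<1/\sqrt3$ and $C_A=-\beta^2\partial_\beta^2I>0$. The light branch has $x>1/\sqrt3$ and $C_A<0$.

We shall need the heavy branch at complex inverse temperature $z$. The equation $z=4\pi r(x-x^3)$ has finite branch points only at $z=\pm8\pi r/\sqrt{27}$. In the vertical strip between them, the root that vanishes at $z=0$ is analytic and odd, and grows like $|z|^{1/3}$. Hence $h(z)$ is analytic and even in this strip, and $h(z)=O(1+|z|^{4/3})$.

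By a *window* $K$ we mean a set of states $r_-\le r\le r_+$, $x_-\le x\le x_+$, with $0<r_-<r_+$ and $0<x_-<x_+<1$. It is *heavy* if $x_+<1/\sqrt3$. We write $K'$ for a slightly larger window containing $K$ in its interior. The norm $\|f\|_k$ is the maximum over $K$ of $f$ and its derivatives up to order $k$, in absolute value. The variables are $(\beta,r)$ in the canonical ensemble and $(GE,r)$ in the microcanonical one.

## 3. A Molecular Liquid for the Black Hole.

Place $N$ identical point particles, which we call atoms, on the sphere of radius $r$. Their Hamiltonian is

$$
\mathcal H=\sum_i\frac{\mathbf p_i^2}{2m}+U,\qquad U=\sum_{i<i'}\phi(d_{ii'}), \tag{5}
$$

where $d_{ii'}$ is geodesic distance. The partition function and the phase volume below energy $E$ are

$$
Z=\frac{(m/2\pi)^N}{N!\,\beta^N}\int e^{-\beta U}d^{2N}q,\qquad
\Omega=\frac{(m/2\pi)^N}{N!}\int\frac{(E-U)_+^N}{N!}\,d^{2N}q , \tag{6}
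$$

with $t_+=\max(t,0)$. We require $N$, $m$ and the function $\phi$ to be the same at every state of the window. Derivatives of $\ln Z$ are then the true energy, pressure and response functions of the fluid, kinetic parts included.

Fix a window $K$, an integer $k\ge2$ and a margin $0<\delta<1$, and let $G$ be sufficiently small. From now on $c$ and $C$ denote positive constants independent of $G$ and $N$. We shall prove that in each of the following cases there are a mass $m$ and a smooth bounded potential $\phi$ with the stated property.

**(a)** If $K$ is heavy and $N=4n\le c/G$, then

$$
\|\ln Z+I\|_k\le N\,e^{-c/(NG)} . \tag{7}
$$

**(b)** If $K$ is heavy and $N=3j+4\le(1-\delta)\min_KC_A$, then

$$
\|\ln Z+I\|_k\le e^{-c/G}. \tag{8}
$$

**(c)** If $K$ is any window and $N=3j+4$, with $k+2\le N\le c/G$, then

$$
\|\ln\Omega-S\|_k\le e^{-c/G}. \tag{9}
$$

Here $n\ge1$ and $j\ge0$ are integers. We shall also prove a converse.

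**(d)** Let $K$ be heavy and $N\ge1$. Let $U$ be any temperature-independent potential energy, possibly many-body and dependent on $r$. Then

$$
\sup_K|\ln Z+I|\ge e^{-C/G}. \tag{10}
$$

If $N\ge(1+\delta)\min_KC_A$, the left side is at least $c/G$.

Thus (b) is optimal in both accuracy and particle number. The quantities $E$, $S$, $\sigma$, $C_A$ and $1/\kappa_T$ are all of order $1/G$, and (8) reproduces each of them with exponentially small absolute error.

The fluid in (a) is *pure*: it consists of $n$ identical molecules. Its absolute error tends to zero for $N$ as large as $c/[G\ln(1/G)]$. The fluid in (b) and (c) is a *solution* of one such molecule among $j$ inert ones.

**The potential.** Join two equilateral spherical triangles of side $a$ along an edge. The long diagonal $L$ of the resulting rhombus obeys $\cos(a/r)=\cos(a/2r)\cos(L/2r)$, so

$$
L(r)=\sqrt3\,a\left[1+\frac{a^2}{24r^2}+O\!\left(\frac{a^4}{r^4}\right)\right]. \tag{11}
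$$

For small $a$, this maps the radii of $K'$ one-to-one onto a short interval $J$. Let $R$ be the smooth inverse map.

Let $\omega(\varepsilon,r)$ be a smooth positive function, defined for the radii of $K'$ on an interval $\varepsilon_-(r)\le\varepsilon\le\varepsilon_+(r)$ with smooth endpoints. It will become the density of states of one molecule. Define $\bar\omega$, $\mu$ and the smooth function $\varepsilon(r,s)$, $0\le s\le1$, by

$$
\bar\omega(r)=\int_{\varepsilon_-}^{\varepsilon_+}\omega\,d\varepsilon,\qquad
\mu(r)=\frac{\bar\omega(r)}{2\max\bar\omega},\qquad
\int_{\varepsilon_-}^{\varepsilon(r,s)}\omega\,d\varepsilon=s\,\bar\omega(r).
$$

Put $v(t)=1/(1-t^2)$ for $|t|<1$. Let $V(r,\theta)$ have period one in $\theta$, with

$$
V(r,\theta)=\varepsilon\!\left(r,\frac{\theta}{\mu(r)}\right)+\tau\,v\!\left(\frac{2\theta}{\mu(r)}-1\right),\qquad 0<\theta<\mu(r), \tag{12}
$$

and $V=+\infty$ on the rest of the period. The pair potential is

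$$
\phi(d)=\phi_0+
\begin{cases}
-B+\tau\,v\big((d-a)/\eta\big), & |d-a|<\eta\quad\text{(short bond)},\\[2pt]
\xi B+V\big(R(d),\,d/b\big)+W_1(d), & d\in J\quad\text{(long bond)},\\[2pt]
u(d)/16+W_2(d/a), & d>4a,\\[2pt]
+\infty, & \text{otherwise}.
\end{cases} \tag{13}
$$

The constants $a,\tau,\eta,b$ are small and $B$ is large. We take $\xi=0$ for the pure fluid and $\xi=3/2$ for the solution. The infinite values will be removed later.

The walls $W_1,W_2\ge0$ are smooth apart from simple poles. The first has its poles at the ends of $J$ and vanishes near $L([r_-,r_+])$. The second has its pole at argument $4$ and vanishes beyond $5$.

The function $u$ is an optional potential between molecules. It is smooth, constant near $d=0$, and of range less than $\pi r_-$. We set $u=0$ in the solution. Note that neither $T$ nor the actual cavity radius appears in (13).

**Assembly of the molecules.** Every bond is shorter than $2a$. Two atoms bonded to a third are therefore less than $4a$ apart, and at finite energy they must be bonded to each other. The atoms thus split into clusters within which every pair is bonded.

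Rescale a cluster by $1/a$ and let $a$ and $\eta/a$ tend to zero. By compactness, any bond pattern that survives is realized by a planar set with distances $1$ and $\sqrt3$, and the cluster lies close to such a set. Two-distance sets are classical [15], and this case is easily checked.

If there is no short bond, the set has at most three points. Otherwise put two points at $(0,0)$ and $(1,0)$. The candidates for further points are

$$
(s,\pm\sqrt3/2)\quad\text{with } s=-\tfrac12,\tfrac12,\tfrac32,\qquad\text{and}\qquad(\tfrac12,\pm\sqrt{11}/2).
$$

The last two are at an allowed distance from no other candidate. Among the first six, only horizontal and vertical neighbours are compatible, so no three are mutually compatible. A cluster therefore has at most four atoms. If it has four, it is either the rhombus, with five short bonds and one long, or a centred triangle, with three of each.

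For $\xi=0$ the binding energy is $-B$ per short bond. The rhombus has $5/4$ short bonds per atom, and every other cluster has at most one. For $N=4n$ the best pattern is therefore $n$ rhombi.

For $\xi=3/2$, add $B$ per atom to the binding energy. A triangle of short bonds then costs $0$, a rhombus costs $B/2$, and any other cluster costs at least $B$. Since $N=3j+4$ is not divisible by three, the best pattern is $j$ triangles and $n=1$ rhombus.

In both cases every other pattern lies higher by at least $B/2$. We choose $\phi_0$ so that $\phi_0N(N-1)/2$ cancels the binding energy of the best pattern.

**The configuration integral.** Let $\chi(U)$ be $e^{-\beta U}$, or $(E-U)_+^N/N!$ with $N\ge k+2$. Keep $G$, $N$ and $\omega$ fixed, and put $j=0$ for the pure fluid. We claim that along a suitable sequence of potentials (13),

$$
\text{const}\times\int\chi(U)\,d^{2N}q\;\longrightarrow\;
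\int d^{2(n+j)}y\int\prod_{i=1}^n\omega(\varepsilon_i,r)\,d\varepsilon_i\;
\chi\Big(\sum_i\varepsilon_i+U_u(y)\Big). \tag{14}
$$

Here the $y$ are molecular positions on the sphere, and $U_u$ is the sum of $u$ over pairs of them. The positive constant depends on the potential but not on the state. The convergence includes all derivatives up to order $k$ in $r$ and in $\beta$ or $E$.

To prove this we take five limits in succession. By the Arzelà–Ascoli theorem, it is enough at each stage to check pointwise convergence and uniform bounds on derivatives up to order $k+1$.

The poles of $\phi$ do not spoil these bounds. Each term of $U$ is bounded below, and its derivatives are bounded by polynomials in the term itself. The function $\chi$ and its derivatives decay faster than any power as $U\to+\infty$. Hence $\chi(U)$, set to zero where $U=\infty$, has $k+1$ continuous bounded derivatives. We refer all positions to the unit sphere, so that the domain of integration does not depend on $r$.

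(i) *Let $B\to\infty$.* Within each bond pattern, $U$ is a multiple of $B$ plus a function independent of $B$. The multiple is zero for the best pattern and at least $1/2$ for the others. Their contributions vanish, with their derivatives.

(ii) *Let $b\to0$.* In each molecule choose a short bond $12$, taking the short diagonal in the case of a rhombus. Up to a mirror image, the molecule is described by the position $\hat q_1$ of atom 1 on the unit sphere, the direction $\vartheta$ of the bond, and the short bond lengths $a+\eta t$. Its measure is

$$
r^3\sin(d_{12}/r)\;d^2\hat q_1\,d\vartheta\,dd_{12}\prod_{i\ge3}\frac{dd_{1i}\,dd_{2i}}{\sin\psi_i}, \tag{15}
$$

where $\psi_i\approx\pi/3$ is the angle of the triangle $12i$ at atom $i$.

The long diagonal $\ell$ of a rhombus is a smooth function of $r$ and the five short lengths, with $\partial\ell/\partial d_{12}\approx-1/\sqrt3$. We may therefore use $\ell\in J$ as a coordinate in place of $d_{12}$. In these coordinates a derivative with respect to $r$ never acts on the oscillating term $V(R(\ell),\ell/b)$. The derivative bounds are thus uniform in $b$.

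For a continuous compactly supported function of $\ell$ that has period one in a second argument,

$$
\int f(\ell,\ell/b)\,d\ell\;\longrightarrow\;\int d\ell\int_0^1 f(\ell,\theta)\,d\theta ,
$$

and the same holds in several variables. Each $\ell/b$ is therefore replaced by an independent phase $\theta$.

(iii) *Let $\eta\to0$.* Restore $d_{12}$ as a coordinate and put $\theta=\mu(R(\ell))\,s$. After a power of $\eta$ is removed, the integrand in the variables $t,s$ has bounded derivatives down to $\eta=0$. In the limit $\ell=L(r)$, so that $R(\ell)=r$ and $W_1=0$.

(iv) *Let $\tau\to0$.* The terms $\tau v$ are nonnegative and are now independent of $r$. They drop out by dominated convergence. Each rhombus is left with energy $\varepsilon(r,s)$ and weight $\mu(r)\,ds$. This weight is a constant multiple of $\omega(\varepsilon,r)\,d\varepsilon$.

(v) *Let $a\to0$.* The density in (15), divided by $a$, tends smoothly to a constant times $r^2$. On the unit sphere the atomic positions are smooth functions of $a/r$, so their $r$-derivatives are $O(a)$. Where $W_2$ varies, $d$ is of order $a$, and the $l$-th derivatives of $d$ with respect to position are $O(a^{1-l})$. All $r$-derivatives of $d/a$ are therefore bounded there, uniformly in $a$. For distinct molecular positions, $W_2$ eventually vanishes, and the sixteen atom pairs of two rhombi add up to $u$. This proves (14).

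The potential can now be made finite. Replace $\phi$ by $P\,\Theta(\phi/P)$, where $\Theta$ is smooth and nondecreasing, with $\Theta(t)=t$ for $t\le1$ and $\Theta$ constant for $t\ge2$. The polynomial bounds on derivatives hold uniformly in $P$. The integrals and their first $k$ derivatives therefore converge as $P\to\infty$.

Finally, choose $m$ so that $(m/2\pi)^N/N!$ equals the constant in (14). Then $Z$ comes as close as we please, in the norm $\|\cdot\|_k$, to

$$
Z_\infty=\beta^{-N}Q_u\,\zeta^n,\qquad
Q_u=\int e^{-\beta U_u}d^{2(n+j)}y,\qquad
\zeta=\int e^{-\beta\varepsilon}\omega\,d\varepsilon . \tag{16}
$$

For $u=0$ we have $Q_u=A^{n+j}$. It remains to choose $\omega$.

**Canonical matching.** Let $F(z,r)$ and $\alpha(z,r)$ be smooth in $r$ and analytic in $z$ near the inverse temperatures of a heavy window $K'$. Suppose they are real for real $z$, with $F''>0$ and $\alpha>0$ there; primes denote $\partial_z$. Let $\lambda$ be large. As $\gamma$ runs over the inverse temperatures of $K'$ at radius $r$, set

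$$
\varepsilon=-\lambda F'(\gamma),\qquad
\omega(\varepsilon,r)=\frac1{2\pi i}\int_{\gamma-it_0}^{\gamma+it_0}\alpha(z)\,e^{\lambda F(z)+z\varepsilon}\,dz . \tag{17}
$$

The constant $t_0$ is chosen so small that $\mathrm{Re}\,F(\gamma+it)\le F(\gamma)-ct^2$ on the contour.

This $\omega$ is smooth, and it is real by conjugation symmetry. The exponent is stationary at $z=\gamma$, so Laplace's method gives, uniformly,

$$
\omega=\frac{\alpha(\gamma)\,e^{\lambda F(\gamma)+\gamma\varepsilon}}{\sqrt{2\pi\lambda F''(\gamma)}}\,\big[1+O(1/\lambda)\big]>0 .
$$

To find its Laplace transform at a point of $K$, consider

$$
\Phi(\varepsilon)=\frac1{2\pi i}\int_{\gamma-it_0}^{\gamma+it_0}\frac{\alpha(z)\,e^{\lambda F(z)+(z-\beta)\varepsilon}}{z-\beta}\,dz .
$$

For $\gamma\ne\beta$, the derivative $d\Phi/d\varepsilon$ equals $e^{-\beta\varepsilon}\omega$ plus terms from the two moving endpoints. As $\varepsilon$ increases, $\gamma$ decreases through $\beta$, and $\Phi$ drops by the residue $\alpha(\beta)e^{\lambda F(\beta)}$. Integrating over $\varepsilon$ shows that $\zeta$ equals this residue, up to the values $\Phi(\varepsilon_\pm)$ and the integrated endpoint terms.

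By strict convexity of $F$, at $z=\gamma+it$ we have

$$
\left|e^{\lambda F(z)+(z-\beta)\varepsilon}\right|\le e^{\lambda[F(\gamma)+(\beta-\gamma)F'(\gamma)-ct^2]}\le e^{\lambda[F(\beta)-c|z-\beta|^2]} .
$$

In the endpoint terms $|t|=t_0$. In $\Phi(\varepsilon_\pm)$ the point $\gamma$ lies on the edge of $K'$. In both, $|z-\beta|$ is bounded away from zero. Each derivative of these terms in $\beta$ or $r$ costs at most a factor $O(\lambda)$. Hence

$$
\zeta=\alpha\,e^{\lambda F}(1+\Delta),\qquad\|\Delta\|_k\le e^{-c\lambda}\quad\text{for }\lambda\ge C. \tag{18}
$$

The constants are uniform over compact families of $F$ and $\alpha$.

For the pure fluid take $u=0$, $\lambda=1/(nG)$, $F=-GI$ and $\alpha=z^4/A$. Here $F''=GC_A/\beta^2>0$, and neither $F$ nor $\alpha$ depends on $G$ or $n$. Equations (16) and (18) give $Z_\infty=e^{-I}(1+\Delta)^n$, which proves (a).

For the solution take $\lambda=1/G$, $F=-GI+NG\ln z$ and $\alpha=1$, and multiply $\omega$ by $A^{-j-1}$. Now $NG$ is bounded, and $F''=G(C_A-N)/\beta^2\ge c$ if $K'$ is close enough to $K$. Then $Z_\infty=e^{-I}(1+\Delta)$, which proves (b).

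**Microcanonical matching.** Let $K$ now be any window. For the solution choose, on the energy range of $K'$,

$$
\omega(\varepsilon,r)=A^{-j-1}\,\partial_\varepsilon^{N+1}e^{S(\varepsilon,r)} . \tag{19}
$$

We must check that this is positive. Put $D_i=e^{-S}\partial_\varepsilon^ie^S$, with $D_0=1$. By (2), $S$ is a quartic in the energy, with $\partial_\varepsilon S=\beta$ and $\partial_\varepsilon^{l+1}S=O(G^l)$. The Leibniz rule gives

$$
D_{i+1}=\beta D_i+\sum_{l=1}^{\min(3,i)}\binom il\big(\partial_\varepsilon^{l+1}S\big)\,D_{i-l}. \tag{20}
$$

The coefficients in the sum are $O((iG)^l)$. If $N\le c_1/G$ with $c_1$ small, induction gives $D_{i+1}\ge\beta D_i/2>0$ for all $i\le N$. Thus $\omega>0$. The recursion also gives $|D_i|\le C^i$, even for complex arguments near $K'$.

By (14), $\Omega$ can be made to approach

$$
\int_{\varepsilon_-}^E\frac{(E-\varepsilon)^N}{N!}\,\partial_\varepsilon^{N+1}e^S\,d\varepsilon
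=e^{S(E)}-e^{S(\varepsilon_-)}\sum_{i=0}^N\frac{D_i(\varepsilon_-)(E-\varepsilon_-)^i}{i!}, \tag{21}
$$

where we used Taylor's formula. Since $E-\varepsilon_-=O(1/G)$, the modulus of the last sum is at most

$$
c_1^{-N}\sum_{i}\frac{(Cc_1/G)^i}{i!}\le\exp\frac{c_1\ln(1/c_1)+Cc_1}{G}.
$$

On $K$ we have $S(E)-S(\varepsilon_-)\ge c/G$, with $c$ independent of $c_1$. For small $c_1$, the second term of (21) is therefore exponentially small relative to the first. The same estimates hold in a fixed complex neighbourhood of $K$, so Cauchy's inequalities control the derivatives. This proves (c). The window may contain both branches and the point $r=3GM$ where they meet.

**The pair correlation function.** Return to the pure fluid. With $\rho=N/A$, define $g$ so that $\rho\,g(d)\,2\pi r\sin(d/r)\,dd$ is the mean number of atoms in a shell around a given atom.

At molecular distances, the construction gives two sharp peaks, containing $5/2$ atoms at $d=a$ and $1/2$ atom at $d=L(r)$. To find $g$ further out, insert $\sum_{i\neq i'}f(d_{ii'})$ into (14), with $f$ smooth and supported in $0<d<\pi r_-$. The five limits go through unchanged, and the internal factors cancel from the canonical average. Thus, weakly on this range,

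$$
g(d)\longrightarrow g_u(d), \tag{22}
$$

where $g_u$ is the pair correlation function of $n$ particles with potential $u$. For $u=0$ it is the constant $1-4/N$.

Now fix any $n$ and any $u$ of the kind allowed in (13). The function $Q_u$ is entire in $\beta$ and positive on the real axis. We may therefore use $\alpha=z^4Q_u^{-1/n}$ in (17), which again gives $Z_\infty=e^{-I}(1+\Delta)^n$. The bound (8) then holds for small $G$, with constants that depend on $n$ and $u$. So the molecules may be arranged like an ideal gas, a repulsive fluid or a dense attractive liquid, and have the black hole's thermodynamics in every case.

**Optimality.** It remains to prove (d). Fix $r$, and let $[\gamma-w,\gamma+w]$ be the range of $\beta$ in $K$. Let $\epsilon$ be the supremum of $|\ln Z+I|$ on this interval. We may assume $\epsilon\le1$ and $G\le1$. Define

$$
Y(z)=z\,Z(z)\,e^{zr/G},\qquad Y_0(z)=z\,e^{h(z)/G}.
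$$

By (3), $Y_0$ is the black hole's counterpart of $Y$. By Section 2, it is an odd function of $z$.

The function $Y$ is of a different kind. Both $z^{1-N}$ and the configuration integral are Laplace transforms of positive measures. Therefore $Y(z)=\int e^{-zy/G}d\nu(y)$ with $\nu\ge0$, throughout the strip $|\mathrm{Re}\,z-\gamma|\le w$.

We separate the two functions with the functional

$$
\mathcal J[Y]=\int_{-\infty}^\infty Y(\gamma+it)\,e^{(\gamma+it)^2/2G}\,dt . \tag{23}
$$

Since $h=O(1+|z|^{4/3})$, the contour for $Y_0$ can be moved to the imaginary axis. The integrand is odd there, so $\mathcal J[Y_0]=0$. For the fluid, a Gaussian integration gives

$$
\mathcal J[Y]=\sqrt{2\pi G}\int e^{-y^2/2G}\,d\nu(y)>0 .
$$

To bound this from below, note that $e^{-C/G}\le Y\le e^{C/G}$ on the real interval. For a sufficiently large constant $y_0$,

$$
\int_{|y|>y_0}e^{-\gamma y/G}d\nu\le e^{-wy_0/G}\big[Y(\gamma-w)+Y(\gamma+w)\big]\le\tfrac12Y(\gamma).
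$$

The remaining half of $Y(\gamma)$ comes from $|y|\le y_0$. It follows that

$$
\mathcal J[Y-Y_0]\ge\tfrac12\sqrt{2\pi G}\;Y(\gamma)\,e^{-(y_0^2/2+\gamma y_0)/G}\ge e^{-C_1/G}. \tag{24}
$$

For an upper bound, put $X=(Y-Y_0)\,e^{z^2/2G}$ and $t=\mathrm{Im}\,z$. Since $|Y(z)|\le Y(\mathrm{Re}\,z)$, there is a constant $C_2$ such that $|X|\le e^{(C_2-t^2/4)/G}$ in the strip and $|X|\le\epsilon\,e^{C_2/G}$ on the real interval.

In each half-strip, apply the Phragmén–Lindelöf principle to compare the subharmonic function $\ln|X|-C_2/G$ with the harmonic function

$$
e^{-\pi|t|/2w}\cos\!\big[\pi(\mathrm{Re}\,z-\gamma)/2w\big]\,\ln\epsilon .
$$

The result is

$$
|X(\gamma+it)|\le e^{C_2/G}\,\epsilon^{\,\exp(-\pi|t|/2w)} . \tag{25}
$$

Choose a constant $t_1$ so large that the range $|t|>t_1$ contributes at most $\frac12e^{-C_1/G}$ to $\mathcal J[Y-Y_0]$. Then (24) and (25) give

$$
\tfrac12e^{-C_1/G}\le2t_1\,e^{C_2/G}\,\epsilon^{\,\exp(-\pi t_1/2w)},
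$$

which is (10).

Finally, $\ln Z+N\ln\beta$ is convex in $\beta$, because its second derivative is the variance of $U$. The corresponding second derivative for the black hole is $(C_A-N)/\beta^2$. If $N\ge(1+\delta)\min_KC_A$, this is below $-c/G$ on an interval of fixed length in $K$. A second difference across that interval shows that $\sup_K|\ln Z+I|\ge c/G$. This completes the proof of (d).

## 4. Conclusions.

The problem left open in [4] can be solved within the class of models proposed there, namely identical classical particles with a pairwise additive potential. One Hamiltonian reproduces the whole free energy on any compact set of heavy states. Another reproduces the fundamental relation across both branches. The canonical argument uses only smoothness, analyticity in $\beta$ and positive heat capacity, so it applies to any other black hole action with these properties.

The remaining restrictions are unavoidable. By (10), no classical fluid has exactly York's energy over an interval of temperatures, since its $Z$ would equal $e^{-I}$ after a rescaling of $m$. The window cannot extend to $T=\infty$, because $C_A$ tends to zero there while the fluid's heat capacity is at least $N$. Nor can it extend to $r=\infty$ at fixed $N$ and $m$. The fluid's entropy never exceeds that of the ideal gas, which grows only logarithmically with $r$.

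The negative compressibility requires no negative $g$. A change of area also changes the curvature, and with it the internal free energy of each rhombus. The pressure is therefore not a function of density and temperature alone, and the usual relation between $\kappa_T$ and density fluctuations does not apply.

The potential is engineered for its purpose. It has structure on widely separated length scales, and we have not estimated how extreme these scales or the mass must be. In the solution, a single molecule supplies the adjustable part of the thermodynamics, and we have not obtained the light branch from a pure fluid of many molecules. The results concern equilibrium only.

It has been remarked that an equation of state does not fix a molecular potential [8]. Equation (22) shows that even the complete thermodynamics, matched to all orders in $G$, fixes neither the pair correlation function nor the sign of the force between molecules. Inferences about black hole microstructure from state functions therefore need further assumptions about the constituents.
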